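\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Energy Gaps of the Jain States Beyond the Leading Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

ABSTRACT. For Coulomb interactions, the Fermion-Chern-Simons theory predicts a gap at $\nu=p/(2p+1)$ proportional to $1/\{(2p+1)[\ln(2p+1)+C']\}$, where $C'$ has been a fitting constant. We carry the calculation to the next order. We find that $C'$ is not constant, but grows as $\ln\ln(2p+1)$ with coefficient one. The remaining constant is fixed by the specific heat at $\nu=1/2$, through a universal number that we obtain in closed form. The resulting relation between gap and specific heat has no adjustable parameter, and its relative error is $1/\ln^2p$, up to powers of $\ln\ln p$.

\section{Introduction}

In the composite fermion picture \cite{jain}, the quantized Hall state at $\nu=p/(2p+1)$ consists of $p$ filled Landau levels in a weak effective field. Halperin, Lee and Read \cite{hlr} used the Fermion-Chern-Simons (FCS) theory \cite{lf} to show that gauge fluctuations make the effective mass diverge at $\nu=1/2$. They proposed that the gap is the cyclotron energy, with the mass evaluated self-consistently at the gap. Stern and Halperin \cite{sh} confirmed this to leading logarithmic order, and argued that the leading coefficient is exact. The result, as reviewed in Ref.~\cite{review}, is
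\begin{equation}
\label{old}
\Delta_p\sim\frac{\pi e^2}{2\epsilon l_0}\,\frac{1}{(2p+1)[\ln(2p+1)+C']}\; .
\end{equation}
Here $\Delta_p$ is the energy of one quasiparticle and one quasihole far apart, $l_0$ is the magnetic length, and $\epsilon$ is the dielectric constant. Related calculations are due to Kim, Lee, Wen and Stamp \cite{klws} and to Praz \cite{praz}. A fit to exact diagonalizations gives $C'\approx4.1$ \cite{morf}, so the undetermined term exceeds the logarithm at every observed fraction.

The specific heat per unit area at $\nu=1/2$ contains the same logarithm \cite{hlr,kl}. With $\hbar=k_B=1$, we write it as
\begin{equation}
\label{T0}
C_V=\frac{\pi}{6}\,m_1T\left[\ln\frac{T_0}{T}+o(1)\right],\qquad m_1=\frac{2\epsilon}{\pi e^2l_0}\; ,
\end{equation}
which defines a temperature $T_0$. Our main result is
\begin{equation}
\label{main}
\frac{|B_{\rm eff}|}{\Delta_p}=m_1\left[\ln\frac{rT_0}{\Delta_p}+o(1)\right],\qquad
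r=\frac{4\pi^2\exp(1/2)}{A^{12}}=3.2894\ldots\; ,
\end{equation}
where $|B_{\rm eff}|=1/[(2p+1)l_0^2]$ and $A=1.28243\ldots$ is Glaisher's constant. It follows that
\begin{equation}
\label{new}
\Delta_p=\frac{\pi e^2}{2\epsilon l_0}\,\frac{1}{(2p+1)[\ln(2p+1)+\ln\ln(2p+1)+C+o(1)]}\; ,
\end{equation}
with $C=\ln(2r\epsilon l_0T_0/\pi e^2)$.

A double logarithm also appears if one iterates the self-consistent rule of Refs.~\cite{hlr,sh,praz}. That rule, however, determines neither its coefficient nor $r$. The coefficient could be changed by two-loop graphs, and we shall see that the effective field alters these graphs at energies far above the gap. The number $r$ depends on the Landau quantization of the gauge propagator itself. Both effects are calculated below.

We work in renormalized perturbation theory about the FCS ground states, as does the derivation of Eq.~(\ref{old}). The terms that enter Eq.~(\ref{main}) are computed explicitly, and the remainder is estimated by power counting. We do not claim a mathematical theorem about the microscopic Hamiltonian.

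Section 2 separates the gauge modes into hard and soft ones. Sections 3 and 4 give the soft contributions to the specific heat and to the gap. Section 5 treats higher orders, and Section 6 combines the results.

\section{Fermion-Chern-Simons theory.}

We consider spin-aligned electrons of density $n$, without disorder, with interaction $V(q)=2\pi e^2/\epsilon q$. We attach an even number $\phi$ of flux quanta, and take the flux quantum to be $2\pi$. At $\nu=p/(\phi p\pm1)$ the effective field has magnitude
\[
b=\frac{B}{\phi p\pm1}=\frac{2\pi n}{p}\; ,
\]
and $k_F^2=4\pi n=2pb$. We speak of $\nu=1/2$, but the calculation holds for any $\nu=1/\phi$.

In the Coulomb gauge, the fluctuating field has a temporal component $a_0$ and a transverse component $a$. Flux attachment gives a density fluctuation $\delta n=-\kappa a$, with $\kappa=q/2\pi\phi$. The Coulomb energy is therefore $\frac12\chi q\,a^2$, where $\chi=e^2/2\pi\phi^2\epsilon$. At $b=0$ and low frequency, the transverse propagator is \cite{hlr}
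\begin{equation}
\label{D0}
D(q,i\Omega)=\frac{1}{\chi q+\gamma|\Omega|/q}\; ,\qquad\gamma=\frac{k_F}{2\pi}\; .
\end{equation}
The field $a_0$ is screened and gives no singular contribution to the mass \cite{sh}. We define
\[
m_1=\frac{k_F}{4\pi^2\chi}\; ,
\]
so that $\gamma/\chi=2\pi m_1$. For $\phi=2$ this agrees with Eq.~(\ref{T0}).

We call a transverse mode \emph{hard} if $q>\Lambda$, and \emph{soft} if $q<\Lambda$. The hard modes alone produce a Fermi liquid, with mass $m=m(\Lambda)$, velocity $v=k_F/m$ and density of states $N_0=m/2\pi$. By the Ward identity, its quasiparticles couple to the soft field through $\mathbf v\cdot\mathbf a$. The dimensionless coupling is
\begin{equation}
\alpha=\frac{v}{4\pi^2\chi}=\frac{m_1}{m}\; .
\end{equation}
At one loop, $m$ grows by $m_1$ for each unit decrease of $\ln\Lambda^2$. Thus $\alpha\approx1/\ln(k_F^2/\Lambda^2)$ becomes small at long wavelengths, even though the bare coupling is not small \cite{nw}.

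Let $\omega_c=b/m$ and $R=k_F/b$ be the cyclotron frequency and radius of these quasiparticles. We choose
\begin{equation}
\label{Lambda}
\Lambda^2=b/\alpha^2\; .
\end{equation}
Then $\alpha\approx1/\ln p$, and the lowest energy scale of the hard modes, $\Lambda^2/m$, is much larger than $\omega_c$. The ratio $\Lambda/k_F\sim p^{-1/2}\ln p$ is smaller than any power of $\alpha$, so we drop corrections that vanish as a power of it. We write $O^*(\alpha^k)$ for $\alpha^k$ times a power of $\ln(1/\alpha)$, and $\int_q$ for $\int d^2q/(2\pi)^2$ over the soft modes.

\section{Specific heat at $\nu=1/2$.}

Let $T$ be of order $\omega_c$. The Fermi liquid has free energy density $-\pi mT^2/12$. At one loop, the soft modes add
\begin{equation}
F_1=\frac T2\sum_\Omega\int_q\ln\left(1+\frac{2\pi m_1|\Omega|}{q^2}\right).
\end{equation}
The Landau damping coefficient is independent of $T$. The temperature dependence of the rest of the polarization changes the mass only by a power of $\Lambda/k_F$.

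For $|\Omega|\ll\Lambda^2/m_1$, the integral over $q$ equals
\[
\frac{m_1|\Omega|}{2}\left[\ln\frac{\Lambda^2}{2\pi m_1|\Omega|}+1\right].
\]
The thermal part of $F_1$ is the difference between the sum over $\Omega=2\pi jT$ and the corresponding integral. By the Euler-Maclaurin formula, it is obtained from the replacements
\[
\sum_{j\ge1}j\to\zeta(-1)=-\frac1{12}\; ,\qquad
-\sum_{j\ge1}j\ln j\to\zeta'(-1)=\frac1{12}-\ln A\; .
\]
This gives
\[
F_1=-\frac{\pi}{12}\,m_1T^2\ln\frac{A^{12}\Lambda^2}{4\pi^2m_1T}\; .
\]
Using $C_V=-T\,\partial^2F/\partial T^2$, we find
\begin{equation}
\label{cv}
\frac{6C_V}{\pi T}=m+m_1\left[\ln\frac{A^{12}\Lambda^2}{4\pi^2m_1T}-\frac32\right].
\end{equation}
The logarithm is that of Refs.~\cite{hlr,kl}. We need the constant as well, because the same cutoff will be used for the gap.

\section{Slightly away from $\nu=1/2$.}

Now let the Landau levels $j=0,\ldots,p-1$ be filled, and let $\xi_j$ be their energies measured from the Fermi level. For large $p$, the matrix element of the transverse current between levels $j$ and $j+k$ is a unitary guiding-center operator times
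\[
M_k=vJ_k'(z)\; ,\qquad z=qR\; .
\]
Here $v$ and $R$ are evaluated at the mean index $j+k/2$. There are $k$ transitions of energy $k\omega_c$ across the Fermi level. Adding the diamagnetic term $n/m=N_0v^2/2$, and using $\sum_kJ_k'^{\,2}=1/2$, we obtain the semiclassical polarization (cf.~Refs.~\cite{hlr,simon}):
\begin{equation}
\label{Pi}
D^{-1}=\chi q+\Pi\; ,\qquad
\Pi(q,i\Omega)=N_0\sum_kM_k^2\,\frac{\Omega^2}{\Omega^2+k^2\omega_c^2}\; .
\end{equation}
For $\omega_c\ll|\Omega|\ll vq$, this reduces to Eq.~(\ref{D0}). At zero frequency the term $k=0$ survives:
\begin{equation}
\label{Pi0}
\Pi(q,0)=N_0v^2J_1^2(z)\; .
\end{equation}

Equation (\ref{Pi0}) has a simple origin. A static field shifts the energy of an orbit by $vJ_1a$. If the levels are smeared into a continuum, states at the Fermi level are repopulated, and this gains an energy $\frac12N_0(vJ_1a)^2$. In the gap that term is absent. The remaining second-order energy is a sum over filled levels, which may be replaced by an integral because $z$ changes only by $q/k_F$ from one level to the next. Hence the corrections to Eq.~(\ref{Pi0}) are the zero-field Landau diamagnetism and terms of relative order $q/k_F$. Both are negligible.

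\medskip\noindent\emph{Reduction to a static problem.} For a real energy $E$ inside the gap, the one-loop self-energy is
\begin{equation}
\Sigma_j(E)=\int_q\int\frac{d\Omega}{2\pi}\sum_k\frac{M_k^2\,D(q,i\Omega)}{E+i\Omega-\xi_{j+k}}\; .
\end{equation}
For the quasiparticle, $j=p$ and $E$ approaches $\xi_p$ from below. For the quasihole, $j=p-1$ and $E$ approaches $\xi_{p-1}$ from above. In the term $k=0$, the principal value vanishes because $D$ is even in $\Omega$, and half a residue remains. Thus
\[
\Sigma_j=\mp\frac12\int_qM_0^2D(q,0)+P(j)\; ,\qquad
P(j)=-\int_q\int\frac{d\Omega}{2\pi}\sum_{k\ne0}\frac{k\omega_c\,M_k^2D}{k^2\omega_c^2+\Omega^2}\; ,
\]
with the upper sign for the quasiparticle. Shifts of the uniform mean fields cancel for a neutral pair.

In $P(j)$, the terms $k$ and $-k$ differ only in their sign and their mean index. The difference $P(p)-P(p-1)$ therefore involves $k\,\partial_j^2M_k^2$. Since $\partial_jz=q/k_F$, we have $\sum_k|\partial_j^2M_k^2|\lesssim v^2q^2/k_F^2$. The frequency integral converges at $|\Omega|\sim vq$, and below that scale Eq.~(\ref{Pi}) gives $\int d\Omega\,D\lesssim(q/\gamma)\ln p$. Hence
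\[
|P(p)-P(p-1)|\lesssim\omega_c\left(\frac{\Lambda^2}{b}\right)^2\frac{\Lambda}{k_F}\ln p\; ,
\]
which is negligible. We are left with
\begin{equation}
\label{static}
\Delta_p=\omega_c-\int_q\frac{v^2J_1^2(z)}{\chi q+N_0v^2J_1^2(z)}\; .
\end{equation}
A similar reduction to a statically screened interaction was found by Aleiner and Glazman for electrons in high Landau levels \cite{ag}.

\medskip\noindent\emph{The temporal component.} Landau quantization also changes the screening of $a_0$, so we check that this field may still be omitted. With both components, the shift of an orbit is $J_0a_0+vJ_1a$. The argument given for Eq.~(\ref{Pi0}) then yields the static quadratic form
\[
\tfrac12\left[-N_0a_0^2\pm2\kappa a_0a+\chi q\,a^2+N_0(J_0a_0+vJ_1a)^2\right].
\]
We invert this $2\times2$ matrix and contract it with the vertex $(J_0,vJ_1)$. The integrand of Eq.~(\ref{static}) becomes $N_0^{-1}-U(q)$, where
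\begin{equation}
\label{U}
U(q)=\frac{\chi q+\kappa^2/N_0}{(N_0vJ_0J_1\pm\kappa)^2+(1-J_0^2)(N_0^2v^2J_1^2+N_0\chi q)}\; .
\end{equation}
For $z\gg1$, the two integrands differ by $N_0^{-1}O(1/z+q/k_F)$. This changes the gap by a negligible amount. The region $z\lesssim1$ contributes $O(\omega_c/p)$.

As a check, $U(q)\to V(q)/(\phi p\pm1)^2$ when $q\to0$. This is the Coulomb interaction for the correct fractional charge.

\medskip\noindent\emph{Evaluation.} For $z\gg1$ we use $J_1^2=(2/\pi z)\cos^2\psi$, with $\psi=z-3\pi/4$. Then
\[
\frac{N_0v^2J_1^2}{\chi q}=\frac{q_0^2}{q^2}\cos^2\psi\; ,\qquad q_0^2=4m_1\omega_c=4\alpha b\; .
\]
Since $q_0R=(8\alpha p)^{1/2}$ is large, we may average over $\psi$, with an error of order $\omega_cq_0/k_F$. The average is
\[
\left\langle\frac{q_0^2\cos^2\psi}{q^2+q_0^2\cos^2\psi}\right\rangle=1-\frac{q}{\sqrt{q^2+q_0^2}}\; .
\]
For large $Y$,
\[
\int_0^Y\left(1-\sqrt{\frac{y}{y+1}}\,\right)dy=\frac12\,[\ln4Y-1]+O(1/Y)\; .
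\]
Taking $y=q^2/q_0^2$, and using $N_0^{-1}\int_q=(2m)^{-1}\int d(q^2)$, we obtain
\[
\Delta_p=\omega_c\left\{1-\alpha\left[\ln\frac{\Lambda^2}{m_1\omega_c}-1\right]\right\}.
\]
By Eq.~(\ref{Lambda}), the logarithm is only $3\ln(1/\alpha)$. We may therefore invert to get
\begin{equation}
\label{gap}
\frac{b}{\Delta_p}=m+m_1\left[\ln\frac{\Lambda^2}{m_1\Delta_p}-1+O^*(\alpha)\right].
\end{equation}

\section{Beyond RPA.}

To compare Eqs.~(\ref{cv}) and (\ref{gap}), we need $m(\Lambda)$ both in zero field and in the field $b$. A correction of relative order $\alpha$ to the flow of $m$ would produce a term $\ln\ln p$. If this correction were different in the two cases, it would also change $r$. We now show that it is absent in both.

The mass may be read from the term $-\pi mT^2/12$ in the free energy of the hard modes. In the field we take $\omega_c\ll T\ll\Lambda^2/m$. The mass so defined is also the one that sets the level spacing of the Fermi liquid \cite{lutt}.

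\medskip\noindent\emph{Effect of the field.} The singular terms come from pairs of antipodal patches of the Fermi surface \cite{ms,mross}. For frequencies well above $\omega_c$, these are described by
\[
H_\pm=\mp iv\,\partial_x+\frac{(k_y+bx)^2}{2m}\pm va\; .
\]
The propagator (\ref{D0}) depends only on $\Omega$ and on $q\equiv q_y$, so a gauge line is local in $x$.

The field enters a fermion propagator only through the factor
\[
\exp\left[\mp\frac{i}{2k_F}\int_{x'}^x(k_y+bs)^2\,ds\right].
\]
Consider a closed fermion loop whose vertices, at positions $x_j$, inject momenta $q_j$. The terms in $b^2$ cancel around the loop. The terms linear in $b$ multiply the zero-field loop by
\begin{equation}
\label{phase}
\exp\Big[\pm\frac{ib}{2k_F}\sum_jq_jx_j^2\Big]\; .
\end{equation}
This phase cancels between the two ends of a gauge line if both lie on the same patch. For a line that joins opposite patches, it doubles. A loop with two vertices is unaffected, because the integral over $k_y$ forces $x_1=x_2$.

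\medskip\noindent\emph{Two loops.} We count loops of gauge momentum, with Landau damping included in $D$. There are then two kinds of two-loop vacuum graph. Their zero-field structure is known \cite{ms,mross}. We rederive what we need and add the field.

The first kind is a single fermion loop with two gauge lines. By Eq.~(\ref{phase}), it is independent of $b$. It corrects $\Pi$ by a self-energy insertion or by a vertex insertion, and both vanish. The self-energy depends only on frequency, so its insertion is proportional to $\int d\xi\,(i\omega-\xi)^{-2}=0$. In the vertex insertion, the two integrals over $k_x$ leave an integral over $k_y$ with both poles on the same side.

The second kind consists of two fermion triangles joined by three gauge lines. Let the lines carry $(\Omega_j,q_{jx},q_j)$, which sum to zero, and define
\begin{gather*}
S=\sum_j|\Omega_j|\,{\rm sgn}\,q_j\; ,\qquad c=\frac{q_1q_2q_3}{2m}\; ,\\
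W=q_1\Omega_2-q_2\Omega_1\; ,\qquad X=v\,(q_1q_{2x}-q_2q_{1x})\; .
\end{gather*}
We evaluate a triangle at $b=0$ by residues in $k_x$ and $k_y$. The sum over its two orientations is a numerical constant times
\begin{equation}
\label{tri}
mv^2S\left[\frac{1}{iW\mp X-c}-\frac{1}{iW\mp X+c}\right].
\end{equation}
The Fourier transform of the bracket with respect to $X$ is proportional to
\[
\theta(\pm Wu)\,\exp(-|Wu|)\,\sin cu\; .
\]
The conjugate variable $u$ fixes the positions of the vertices, through $x_1-x_2=vuq_3$ and its cyclic permutations.

The second triangle has the same positions and reversed momenta, and hence the opposite value of $u$. The product therefore vanishes if both triangles lie on the same patch. For opposite patches, we insert the phase (\ref{phase}), using $\sum_jq_jx_j^2=-2mv^2cu^2$. Summing over the direction of the patches gives
\begin{gather}
F_2=c_0\,m^2v^3\,T^2\sum_{\Omega_1,\Omega_2}\int dq_1\,dq_2\;S^2\,I_b\,D_1D_2D_3\; ,\label{F2}\\
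I_b=\int_0^\infty du\,\exp(-2|W|u)\,\sin^2(cu)\,\cos(2bvcu^2)\; ,
\end{gather}
where $c_0$ is a pure number.

The field thus matters once $q\lesssim(bk_F)^{1/3}$, a scale much larger than $\Lambda$. However, it cannot enlarge the integrand:
\begin{equation}
\label{bound}
|I_b|\le I_0=\frac{c^2}{4|W|(W^2+c^2)}\; .
\end{equation}

The $T^2$ term of Eq.~(\ref{F2}) comes from kinks of the summand at $\Omega_j=0$. A kink $g|\Omega_1|$ contributes $-\pi gT^2/3$ to $T\sum_{\Omega_1}$. There is no other singular line, because $S$ vanishes identically near $W=0$.

Set $\Omega_2=\Omega$ and let $\Omega_1\to0$. A kink is present only if $q_2q_3>0$. In that case $S^2=4\Omega^2-4|\Omega||\Omega_1|$ plus smooth terms, and
\[
I_0=\frac{E_*^2}{4|q_1\Omega|(\Omega^2+E_*^2)}\; ,\qquad E_*=\frac{q_2q_3}{2m}\; .
\]
Using $D_j\le1/\chi|q_j|$, we bound the kink from $S^2$ by
\[
\int d\Omega\;4|\Omega|\,I_0\,D_1D_2D_3\le\frac{\pi}{2m\chi^3(q_2+q_3)^2}\; .
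\]
The kink from $D_1$ carries an extra factor $2\pi m_1|\Omega|/q_1^2$. Its frequency integral is cut off by $D_2D_3$, and it is smaller by $O^*(\alpha)$.

Finally, $-\Lambda\,\partial/\partial\Lambda$ of $\int_\Lambda dq_2\int_\Lambda dq_3\,(q_2+q_3)^{-2}$ equals one. The two-loop contribution to $dm/d\ln\Lambda^2$ is therefore at most of order $m(v/\chi)^3\sim m_1\alpha^2$, with or without the field. The dangerous term of order $m_1\alpha$ is absent.

\medskip\noindent\emph{Remaining graphs.} For hard modes at wavevector $q$ and frequency $\Omega$, a loop integral gives $\Omega^2q/v$ and a gauge line gives at most $1/\chi q$. A fermion loop with $k$ vertices gives $(\gamma\Omega/q)(v/\Omega)^{k-2}$, and there are $vq/\Omega$ patches. A graph with $L$ gauge loops and $N\ge1$ fermion loops then changes the mass by
\[
m_1\,\alpha^{L-1}\,(\gamma\Omega/\chi q^2)^{N-1}
\]
per unit of $\ln q^2$. Landau damping cuts off the frequencies at $\gamma\Omega\sim\chi q^2$. Graphs with $L\ge3$ thus contribute $m_1O^*(\alpha^2)$, and the phases (\ref{phase}) do not enlarge this estimate.

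Ye, Lee and Zou \cite{ylz} found an exception to this counting, namely a relative correction to $\chi$ of order $\alpha^4\ln^2(k_F/q)$. They noted that it could drive a sufficiently large coupling away from zero. On the weak-coupling trajectory, where $\alpha\sim1/\ln(k_F/q)$, it is $O(\alpha^2)$ and lies within our error. We assume that the system follows this trajectory, as is already required for Eq.~(\ref{old}).

We conclude that
\begin{equation}
\frac{dm}{d\ln\Lambda^2}=-m_1\,[1+O^*(\alpha^2)]\; .
\end{equation}
Since $\alpha\approx1/\ln(k_F^2/\Lambda^2)$, the integral of the correction converges, and
\begin{equation}
\label{mass}
m(\Lambda)=m_1\left[\ln\frac{\Lambda_0^2}{\Lambda^2}+O^*(\alpha)\right].
\end{equation}
The constant $\Lambda_0$ can be fixed at a wavevector such as $b^{1/4}k_F^{1/2}$. This is much larger than $(bk_F)^{1/3}$, so the effect of the field there vanishes as a power of $1/p$. Hence $\Lambda_0$ is the same at $\nu=1/2$ and in the Jain state. It contains all the short-distance physics.

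The soft modes obey a similar counting. For $q\lesssim q_0$, the dimensionless product $N_0M_k^2D$ is of order one, but each loop has phase space $q_0^2/b=4\alpha$. For $q_0<q<\Lambda$, each line gives $\alpha\,d\ln q^2$, and the whole range is only of order $\ln(1/\alpha)$. Graphs with two or more gauge loops thus change the gap and the specific heat by a relative amount $O^*(\alpha^2)$. These include the graphs containing Landau interactions generated by the hard modes. The brackets in Eqs.~(\ref{cv}) and (\ref{gap}) are therefore accurate to $O^*(\alpha)$.

\section{The gap formula.}

When Eq.~(\ref{mass}) is inserted in Eqs.~(\ref{cv}) and (\ref{gap}), the cutoff cancels. The first equation becomes Eq.~(\ref{T0}), with
\[
T_0=\frac{A^{12}\Lambda_0^2}{4\pi^2\exp(3/2)\,m_1}\; .
\]
The second becomes
\[
\frac{b}{m_1\Delta_p}=\ln\frac{E_0}{\Delta_p}+O^*(\alpha)\; ,\qquad
E_0=\frac{\Lambda_0^2}{\exp(1)\,m_1}\; .
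\]
The unknown $\Lambda_0$ drops out of the ratio
\[
\frac{E_0}{T_0}=\frac{4\pi^2\exp(1/2)}{A^{12}}=r\; ,
\]
which establishes Eq.~(\ref{main}).

Now put $y=b/m_1\Delta_p$. For $\phi=2$ we have $b/m_1=\pi e^2/[2\epsilon l_0(2p+1)]$, and therefore
\begin{equation}
\label{lambert}
y-\ln y=\ln(2p+1)+C+O^*(1/\ln p)\; .
\end{equation}
Expanding the large root gives Eq.~(\ref{new}).

The result can also be stated without $T_0$. At $T=\Delta_p/r$, Eqs.~(\ref{T0}) and (\ref{main}) give $C_V=\pi b/6r$. Since $b=2\pi n/p$, this means that
\begin{equation}
\label{rule}
\Delta_p=r\,T_p\; ,\qquad\text{where}\qquad
\frac{C_V(T_p)}{n}=\frac{\pi^2}{3rp}=\frac{1.00015\ldots}{p}\; .
\end{equation}
The gap of the $p$th Jain state is thus $3.29$ times the temperature at which the half-filled level has a specific heat of very nearly $1/p$ per electron. The relative error is $O^*(1/\ln^2p)$. Equation (\ref{rule}) has the same form for every $\phi$, on both sides of $\nu=1/\phi$.

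The table compares Eqs.~(\ref{old}) and (\ref{lambert}) with the extrapolated gaps of Morf, d'Ambrumenil and Das Sarma \cite{morf}, in units of $e^2/\epsilon l_0$. Each formula has one constant, which we fix at $\nu=1/3$.
\begin{center}
\begin{tabular}{lcccc}
$\nu$&1/3&2/5&3/7&4/9\\\hline
Ref.~\cite{morf}&0.1012&0.0500&0.035&0.027\\
Eq.~(\ref{old}), $C'=4.075$&0.1012&0.0553&0.0373&0.0278\\
Eq.~(\ref{lambert}), $C=2.432$&0.1012&0.0542&0.0362&0.0268
\end{tabular}
\end{center}
The new formula is closer at each of the other three fractions, although $p\le4$ is too small to test an asymptotic law. The fit corresponds to $T_0\approx5.4\,e^2/\epsilon l_0$, which could be compared with an independent calculation at $\nu=1/2$.

\section{Conclusion}

We have extended the FCS prediction for the Jain gaps through the double logarithm and the constant term. We have not calculated $T_0$, which depends on short distances. The advance is that this one thermodynamic scale of the compressible state determines the gaps at large $p$, so that no separate constant $C'$ is needed.

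Finite layer thickness and Landau level mixing change $T_0$, but they leave $r$ unchanged. The same ratio applies to Dirac composite fermions \cite{son}, because a Berry phase only shifts the angle $\psi$, over which we averaged. Disorder, and the screening of the Coulomb tail by gates, lie outside the present calculation. The entropy of a partially filled Landau level has recently been measured in graphene \cite{entropy}. Such measurements, at lower temperatures and with distant gates, would allow Eq.~(\ref{rule}) to be examined in a single sample.

\end{document}
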